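# Provable Error Mitigation in Dynamic Circuits for Hamiltonian Simulation by Decoupling Extrapolation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a dynamic circuit, data qubits decohere while they wait for mid-circuit measurements and feed-forward. Shirgure and Niu reduce this error empirically by combining a fixed dynamical decoupling (DD) sequence with zero-noise extrapolation (ZNE). We show that extrapolating also in the *number of DD cycles* gives a protocol with a guarantee at every precision. It simultaneously removes coupling to an unknown many-body bath with memory, Markovian idle noise, and repeatable readout and pulse errors. It needs no noise learning and no extra qubits.

For a fixed circuit, error $\varepsilon$ is reached with $O(\log(1/\varepsilon))$ cycles per idle window and $\mathrm{poly}(1/\varepsilon)$ shots. With ideal pulses, the shot count does not depend on the strength, speed or size of the bath. It scales as $\varepsilon^{-2-\delta}$, where $\delta$ can be made arbitrarily small as the error per fault location decreases. We also prove that a fixed sequence cannot do this. Folding can leave the error unchanged at every order, and any amplification of a fixed sequence has a worst-case precision exponent that is exponential in the bath rate. All results are analytical.

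**Keywords:** error mitigation, dynamic circuits, Hamiltonian simulation, non-Markovian noise

## 1 Introduction

Mid-circuit measurement (MCM) and feed-forward (FF) save circuit depth but make the data qubits wait. Two kinds of noise act during the wait. Markovian noise generally survives DD. Noise with memory is suppressed by DD, but what remains does not scale predictably when the circuit is lengthened, which undermines ZNE.

Shirgure and Niu [1] place two $X$ pulses in each idle window and fold whole dynamic gadgets. On IBM hardware they report energy-error reductions of at least 60% for ground states. For time evolution they report up to 99% for the Ising chain and up to 20% for the Heisenberg chain. Their method comes with no bound on the remaining error.

We treat the DD period as an extrapolation variable. Sending it to zero at fixed window length removes the bath. The remaining noise is Markovian and can then be extrapolated away. This gives three results.

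- **Arbitrary precision (Theorem 1).** The bias falls exponentially with the extrapolation order, while the number of DD cycles grows linearly with it. The bound holds to all orders in the system–bath coupling.
- **A separation (Theorem 2).** Within the same noise class, folding can add nothing to DD. Any amplification of a sequence whose first pulse comes at time $t_0$ needs $\varepsilon^{-(1/2-o(1))e^{\beta t_0}}$ shots in the worst case, where $\beta$ is the bath rate.
- **The applications of [1] (Corollaries 1 and 2).** The improvement metric of [1] can be brought arbitrarily close to 100%. For time evolution with local faults and ideal pulses, the shot count is independent of the chain length.

These are guarantees in a stated noise model, and we report no experiments or simulations. Section 2 reviews the background, Section 3 defines the protocol, and Section 4 states the assumptions. Section 5 contains the theorems and proofs, and Section 6 discusses their limits.

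## 2 Background

### 2.1 Dynamic Circuits

Let $S$ be the $n$ data qubits, $C$ the classical record, and $E$ an environment of arbitrary finite dimension. A dynamic circuit alternates instantaneous stages $\mathcal C_0,\dots,\mathcal C_D$ with $D$ idle *windows* of lengths $T_w\le T$.

A stage may introduce fresh ancillas, apply gates, measure, and apply corrections conditioned on $C$. Measured ancillas are handed to $E$ until they are reset, so their crosstalk onto the data counts as bath coupling. Apart from this handover, stages do not couple $SC$ to $E$. Readout, classical latency and reset may be separate consecutive windows.

At the end we measure an observable $O$ on $SC$ with $\|O\|\le1$. Its noise-free expectation is $f_{\rm ideal}$.

### 2.2 Hamiltonian Simulation

The benchmarks of [1] are

$$H_{\rm Ising}=\sum_i Z_iZ_{i+1}+h\sum_iX_i,\qquad H_{\rm Heis}=\sum_i(X_iX_{i+1}+Y_iY_{i+1}+Z_iZ_{i+1})+h\sum_iZ_i .$$

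Ground states are approximated by a two-layer ansatz with constant-depth dynamic CNOT ladders [2], so $D=O(1)$. Time evolution uses $N$ Trotter steps built from ancilla-mediated $R_{ZZ}$ gadgets, so $D=O(N)$.

### 2.3 Prior Work

**Dynamic circuits.** Carrera Vazquez et al. [3] stretch the FF latency inside a DD sequence and extrapolate to zero delay. Kumar [4] varies gate, latency and measurement noise separately with a fixed echo, and finds that this does not certify the extrapolated value. Santos and Uzdin [5] amplify readout errors by parities, and Layered KIK [6] treats Markovian gate noise. Cancellation methods [7–9] use a characterized noise model.

**Noise with memory.** The original ZNE analysis [10] allows a bath, but its remainder is controlled by the norm of the whole noise generator, including the bath Hamiltonian. Temporal correlations are known to bias ZNE [11], and Wang et al. [12] correct the leading bias for $1/f$ noise. Other recent methods learn quasistatic fluctuators [13] or use the second-order bath response [14].

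**High-order DD.** Concatenated DD [15] needs a number of pulses exponential in the order. Nested Uhrig DD [16] needs a polynomial number whose degree grows with $n$. The sequences of Kim and Marvian [17] are short but target weak coupling. None of these removes general Markovian noise.

**Ideas we borrow.** A periodic DD sequence is a product formula, so our extrapolation in the period is the analogue of Trotter-step extrapolation [18–20]. Lemma 3 adapts classical high-frequency averaging [21, 22] to a dissipative, time-dependent bath. Fault amplification combines random identity insertion [23] with the inverse square root used in KIK [24].

To our knowledge, no earlier learning-free protocol has been proved to remove a many-body bath together with Markovian, readout and pulse errors, to arbitrary precision and with the costs of Theorem 1.

## 3 Methodology

### 3.1 Dynamical Decoupling

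A *cycle* is a piecewise continuous path of unitaries $u(\theta)$ on $S$, of period 1, that starts and ends at the identity. Write $\mathcal U_\theta$ for conjugation by $u(\theta)$. The cycle *decouples* a Pauli operator $P$ if $\int_0^1u^\dagger Pu\,d\theta=0$ [25].

Two $X$ pulses decouple $Z$. On a chain, one can apply one Pauli to all even sites and another to all odd sites, and run through the 16 choices. This decouples all one-qubit and nearest-neighbour Paulis. Bounded-strength cycles [26], rescaled with the period, are also allowed.

We lengthen window $w$ to $\lambda T_w$ and fill it with $r$ cycles of period $\lambda T_w/r$.

### 3.2 Zero Noise Extrapolation

A *fault* is a noise channel $\mathcal N$ attached to a pulse, gate or readout. It is *repeatable* if we can replace it by $\mathcal N^{2k+1}$ for any $k\ge 0$. There are two main examples.

- A self-inverse operation that commutes with its noise is applied $2k+1$ times. This covers Pauli pulses with Pauli noise or flip-angle errors.
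- A twirled readout adds a random bit string to the record. If reset is ideal, measuring freshly reset ancillas beforehand supplies samples of this string, and we add $2k$ of them to the record.

To amplify a fault to level $\sigma\ge1$, draw $k$ independently at each location with probability

$$\binom{2k}{k}4^{-k}\sigma^{-1/2}(1-1/\sigma)^k .$$

The mean of $2k+1$ is $\sigma$. By the binomial series, the averaged channel is

$$\mathcal N(\sigma)=\mathcal N\,\big[I-(\sigma-1)(\mathcal N^2-I)\big]^{-1/2}.\tag{1}$$

For $\mathcal N$ close to $I$, this expression is analytic in $\sigma$ and gives $\mathcal N(0)=I$.

Let $f(\lambda,r,\sigma)$ be the expectation of $O$ with window stretch $\lambda$ and $r$ cycles per window. Here *circuit faults* (gates and readouts) are amplified to level $\lambda$, and *pulse faults* to level $\sigma$. For $0\le a<k$, define

$$w^{(k)}_a=\prod_{i\ne a}\frac{k+i}{i-a},\qquad v^{(k)}_a=\prod_{i\ne a}\frac{k+a}{a-i},$$

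with $i$ ranging over $0,\dots,k-1$. These are the Lagrange weights for extrapolating to zero from the nodes $1+a/k$ and $1/(d(k+a))$, respectively. For positive integers $m,d,M$, our estimator has mean

$$\hat f=\sum_{a,b=0}^{m-1}\sum_{c=0}^{M-1}w^{(m)}_av^{(m)}_bw^{(M)}_c\;f\!\Big(1+\frac am,\;d(m+b),\;1+\frac cM\Big).\tag{2}$$

Let $\Gamma$ be the sum of the absolute weights in (2). Each shot draws $(a,b,c)$ with probability proportional to its absolute weight. It returns the measured outcome times $\Gamma$ times the sign of the weight, and we average over shots. No window is more than doubled, and no inverse gadget is needed.

## 4 Theoretical Setting

All superoperator norms are diamond norms. Apart from the control, window $w$ has generator

$$\mathcal L_E(t)+\mathcal H(t)+\mathcal D_w,\qquad \mathcal H(t)=-i\Big[\sum_\alpha P_\alpha\otimes B_\alpha(t),\,\cdot\,\Big].$$

Here $\mathcal L_E$ is any Lindbladian on $E$, and the $P_\alpha$ are non-identity Paulis on $S$. The generators are smooth in $t$ within a window. They may differ between windows but do not depend on the pulses. The initial state of $E$ is arbitrary. Define the derivation

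$$\nabla X=\partial_tX-[\mathcal L_E,X].$$

We make four assumptions.

- **(A1) Finite bath rate.** $\|\nabla^a\mathcal H(t)\|\le J\beta^a a!$ for all $a\ge0$ and all $t$, with $J,\beta>0$.
- **(A2) Markovian noise.** $\mathcal D_w$ is a Lindbladian on $S$ with $\|\mathcal D_w\|\le\gamma$. It is constant throughout the lengthened window. In a readout window, this means keeping the readout tone on.
- **(A3) Decoupling.** The cycle decouples every $P_\alpha$.
- **(A4) Faults.** Faults are instantaneous and repeatable, do not act on $E$, and satisfy $\|\mathcal N-I\|\le q$.

Call $\|\mathcal N-I\|$ the strength of a fault. Let $\Lambda$ bound $\sum_wT_w\|\mathcal D_w\|$ plus the total strength of the circuit faults. Let $Q$ bound the total strength of the pulse faults when each window holds one cycle. Set

$$g=2J+\gamma,\qquad \mu_j=3g+2\beta j .$$

The protocol needs only upper bounds on these parameters.

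Assumption (A1) covers local baths of any size. Suppose the generators are time independent and each of their terms meets at most $k$ sites of $E$. Suppose also that the terms of $\mathcal L_E$ meeting any one site have total norm at most $h_E$. After $i$ commutators a term meets at most $k(i+1)$ sites, so the next commutator multiplies the norm bound by at most $2h_Ek(i+1)$. Thus (A1) holds with $\beta=2kh_E$ and with $J$ the sum of the norms of the coupling terms.

Classical fields with frequencies at most $\beta$ and bounded total amplitude also satisfy (A1). Random fields are handled by conditioning on the sample path. We do not assume that $JT$ or $\beta T$ is small.

## 5 Results

**Theorem 1.** *Assume (A1)–(A4). Let $\varepsilon,\eta\in(0,1)$, and let $\kappa\ge2$ satisfy $22\kappa q\le1$. Choose*

$$m=\Big\lceil\max\{16\kappa\Lambda,\ \log_\kappa(6/\varepsilon)\}\Big\rceil,\qquad R=\min\Big\{\frac1{4T\mu_m},\ \frac m{16DT^2g\mu_1}\Big\},$$

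$$d=\Big\lceil\frac{300\kappa}{mR}\Big\rceil,\qquad M=\big\lceil\max\{8m,\ 32\kappa dmQ\}\big\rceil .$$

*If $Q=0$, one may take $M=1$. Then*

$$|\hat f-f_{\rm ideal}|\le3\kappa^{-m}\le\varepsilon/2 .$$

*The largest number of cycles in a window is*

$$r_{\max}=O\!\Big(\kappa\Big[(1+\beta T)m+gT+\frac{DT^2g(g+\beta)}m\Big]\Big).\tag{3}$$

*The estimate is within $\varepsilon$ of $f_{\rm ideal}$, with probability at least $1-\eta$, after*

$$O\!\Big(\varepsilon^{-2-O(1/\log\kappa)}\;e^{O(\kappa(\Lambda+r_{\max}Q))}\log(2/\eta)\Big)\tag{4}$$

*shots. All implied constants are absolute.*

For a fixed circuit, noise model and $\kappa$, we have $r_{\max}=O(\log(1/\varepsilon))$. So (4) is polynomial in $1/\varepsilon$ even with faulty pulses. If $Q=0$, the bath parameters $J$ and $\beta$ do not enter (4). Exponential cost in accumulated Markovian noise is a known limitation of error mitigation in general [27].

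### 5.1 Proof of Theorem 1

**Lemma 1.**

*(i) Both $\sum_a|w_a^{(k)}|$ and $\sum_a|v_a^{(k)}|$ are at most $11^k$.*

*(ii) Let $\phi$ be analytic on $|z|\le R$ with $|\phi|\le C$. Let $p$ interpolate $\phi$ at $k$ distinct nodes $x_a\in(0,R/K]$, where $K>1$. Then $|p(0)-\phi(0)|\le C(K-1)^{-k}$.*

*Proof.* Each weight has modulus at most $(2k)^{k-1}/(a!\,(k-1-a)!)$. These bounds sum to $(4k)^{k-1}/(k-1)!\le(4e)^k\le 11^k$, which proves (i). Part (ii) follows from Hermite's formula,

$$\phi(0)-p(0)=\frac1{2\pi i}\oint_{|z|=R}\frac{\phi(z)}z\prod_a\frac{-x_a}{z-x_a}\,dz .\qquad\square$$

**Lemma 2.** *Let $\phi(\sigma)$ be the expectation of $O$ after a sequence of fixed channels, faults $\mathcal N_\ell(\sigma)$, and factors $e^{\sigma t_w\mathcal A_w}$ with $t_w\ge0$. Suppose that each fault has strength $q_\ell\le1/(22\kappa)$ and that $\sum_\ell q_\ell+\sum_wt_w\|\mathcal A_w\|\le\Lambda'$. If $k\ge16\kappa\Lambda'$, then*

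$$\Big|\sum_aw_a^{(k)}\phi(1+a/k)-\phi(0)\Big|\le\kappa^{-k}.$$

*Proof.* Take $|\sigma|\le4\kappa+2$, so that $|\sigma-1|\le5.5\kappa$. Since $\|\mathcal N_\ell^2-I\|\le2q_\ell$ and $11\kappa q_\ell\le\frac12$, the binomial series of (1) converges, and

$$\|\mathcal N_\ell(\sigma)\|\le(1-11\kappa q_\ell)^{-1/2}\le e^{11\kappa q_\ell}.$$

Each exponential factor has norm at most $e^{5\kappa t_w\|\mathcal A_w\|}$. Hence $|\phi|\le e^{11\kappa\Lambda'}\le2^k$ on this disc. Apply Lemma 1(ii) with $K=2\kappa+1$. $\square$

The next lemma replaces a decoupled window by an analytic function of the DD period. Its bounds do not involve $\|\mathcal L_E\|$. Define the Lindbladian

$$\bar{\mathcal D}=\int_0^1\mathcal U_\theta^{-1}\mathcal D\,\mathcal U_\theta\,d\theta,\qquad \|\bar{\mathcal D}\|\le\|\mathcal D\|.$$

**Lemma 3.** *Consider a window of length $L$ with ideal pulses, and let $m\ge1$. There is an entire superoperator-valued function $Y(\tau)$ with the following properties.*

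1. *$Y(0)$ is $e^{L\bar{\mathcal D}}$ tensored with a channel on $E$.*
2. *For complex $\tau$ with $\mu_m|\tau|\le\frac12$, we have $\|Y(\tau)\|\le e^{4g\mu_1|\tau|L}$.*
3. *If $\tau=L/r$ for a positive integer $r$ and $\mu_m\tau\le\frac12$, the true window channel $U$ satisfies*
$$\|U-Y(\tau)\|\le gL(\mu_m\tau)^m e^{4g\mu_1\tau L}.$$

*Proof.* In the frame of the control, the generator is $\mathcal L_E(t)+\mathcal V(t,t/\tau)$, where

$$\mathcal V(t,\theta)=\mathcal U_\theta^{-1}(\mathcal H(t)+\mathcal D)\,\mathcal U_\theta .$$

This frame coincides with the laboratory frame at both ends of the window.

*Construction.* Set $W_0=I$. For $j\ge0$, define

$$\Phi_j=\mathcal VW_j-\nabla W_j-\sum_{i=1}^jW_i\mathcal G_{j-i},\qquad \mathcal G_j=\int_0^1\Phi_j\,d\theta,\qquad W_{j+1}=\int_0^\theta(\Phi_j-\mathcal G_j)\,d\theta'.\tag{5}$$

For $j\ge1$, $W_j$ is periodic in $\theta$ and vanishes at integer $\theta$. By (A3), $\mathcal G_0=\bar{\mathcal D}$. None of these quantities depends on $m$ or $\tau$.

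Put $W=\sum_{j=0}^m\tau^jW_j$ and $\mathcal G=\sum_{j=0}^{m-1}\tau^j\mathcal G_j$. Let $Y_t$ solve

$$\partial_tY_t=(\mathcal L_E+\mathcal G)Y_t,\qquad Y_0=I,$$

and set $Y(\tau)=Y_L$. The generator is polynomial in $\tau$, so $Y$ is entire. At $\tau=0$ the generator is $\mathcal L_E+\bar{\mathcal D}$, which gives property 1.

*Coefficient bounds.* For $0\le j\le m$, let $\rho_j=(1-j/m)/(2\beta)$ and

$$\|X\|_j=\sum_{a\ge0}\frac{\rho_j^a}{a!}\sup_{t,\theta}\|\nabla^aX\| .$$

These norms decrease with $j$ and dominate the diamond norm. They are submultiplicative by the Leibniz rule. The inequality $a\rho_{j+1}^{a-1}(\rho_j-\rho_{j+1})\le\rho_j^a$ gives

$$\|\nabla X\|_{j+1}\le\nu\|X\|_j,\qquad \nu=2\beta m .$$

The derivation $\nabla$ annihilates $\mathcal D$ and commutes with conjugation by $\mathcal U_\theta$. So (A1) and (A2) give $\|\mathcal V\|_0\le g$.

Write $\varphi_j=\|\Phi_j\|_j$, so that $\|\mathcal G_j\|_j\le\varphi_j$. For $\theta\in[0,1]$,

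$$W_{j+1}=(1-\theta)\int_0^\theta\Phi_j\,d\theta'-\theta\int_\theta^1\Phi_j\,d\theta',$$

so $\|W_{j+1}\|_j\le\varphi_j/2$. By (5), $\varphi_0\le g$ and, for $1\le j\le m$,

$$\varphi_j\le\tfrac12(g+\nu)\varphi_{j-1}+\tfrac12\sum_{i=1}^j\varphi_{i-1}\varphi_{j-i}.$$

Let $\mu=\mu_m=3g+\nu$ and $s_j=\sum_{i=0}^j\varphi_i\mu^{-i}$. If $s_{j-1}\le2g$, then

$$s_j-\varphi_0\le\frac{(g+\nu)s_{j-1}+s_{j-1}^2}{2\mu}\le g .\tag{6}$$

By induction, $s_j\le2g$ for all $j\le m$, and (6) gives $\|\mathcal G_m\|\le g\mu_m^m$. Since $\mathcal G_j$ does not depend on $m$, the same argument with $m=j$ gives $\|\mathcal G_j\|\le g\mu_j^j$ for every $j\ge1$.

Now use $\mu_j\le j\mu_1$ and $\mu_j\le\mu_m$ for $1\le j\le m$. When $\mu_m|\tau|\le\frac12$,

$$\|\mathcal G-\mathcal G_0\|\le g\mu_1|\tau|\sum_{j\ge1}j\,2^{-(j-1)}=4g\mu_1|\tau| .$$

The propagators of $\mathcal L_E+\mathcal G_0$ are channels. A Dyson expansion around them gives $\|Y_t\|\le e^{4g\mu_1|\tau|t}$, which proves property 2.

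*Remainder.* For real $\tau>0$, direct differentiation gives

$$\frac d{dt}\big[W(t,t/\tau)Y_t\big]=(\mathcal L_E+\mathcal V)WY_t+\mathcal RY_t,\qquad \mathcal R=\tau^{-1}\partial_\theta W+\nabla W+W\mathcal G-\mathcal VW .$$

By (5), the coefficients of $\tau^0,\dots,\tau^{m-1}$ in $\mathcal R$ vanish. What remains is

$$\mathcal R=\tau^m(\nabla W_m-\mathcal VW_m)+\sum_{\substack{1\le i\le m,\ 0\le k<m\\ i+k\ge m}}\tau^{i+k}W_i\mathcal G_k .$$

Since $\mu\tau\le1$,

$$\|\mathcal R\|\le(\mu\tau)^m\,\frac{(g+\nu)s_{m-1}+s_{m-1}^2}{2\mu}\le g(\mu\tau)^m .$$

Finally, $W=I$ at $t=0$ and at $t=L$, because $L/\tau$ is an integer. Duhamel's formula gives

$$Y_L-U=\int_0^LU(L,t)\,\mathcal R\,Y_t\,dt,$$

where the true propagators $U(L,t)$ are channels. This proves property 3. $\square$

*Proof of Theorem 1.* We evaluate the three sums in (2) in turn.

**Step 1: pulse faults.** Fix $\lambda$ and $r<2dm$. The pulse faults have total strength at most $2dmQ$. Everything between them is a fixed channel on the full system, including $E$.

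By Lemma 2, the sum over $c$ is within $\kappa^{-M}$ of $f(\lambda,r,0)$, the value with ideal pulses. The other two sums amplify this error by at most $11^{2m}$. Since $M\ge8m$ and $\kappa^7\ge128>11^2$, its contribution is at most $\kappa^{-m}$. If $Q=0$, this step has no error.

**Step 2: the bath.** Fix $\lambda\in[1,2]$. Replace each window $w$ by $Y_w(\lambda T_wz)$ from Lemma 3, and call the resulting expectation $G(z)$. For $|z|\le R$, the periods $\tau_w=\lambda T_wz$ satisfy

$$\mu_m|\tau_w|\le\tfrac12,\qquad \sum_w4g\mu_1|\tau_w|\lambda T_w\le16DT^2g\mu_1|z|\le m .$$

So $G$ is analytic and $|G|\le e^m$ on this disc.

Put $K=300\kappa$. Every node satisfies $1/r\le R/K$. Telescoping over the windows with properties 2 and 3 gives

$$|f(\lambda,r,0)-G(1/r)|\le2DTg\Big(\frac{2T\mu_m}r\Big)^me^{m/K}.$$

The definition of $R$ and the bound $\mu_m\le m\mu_1$ give

$$\frac{2T\mu_m}{r}\le\frac1{2K},\qquad 2DTg\cdot\frac{2T\mu_m}r\le\frac{m^2}{4K}.$$

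The difference is therefore at most $\frac12m^2(2K)^{-m}e^{m/K}\le(2/K)^m$. By both parts of Lemma 1,

$$\Big|\sum_bv^{(m)}_bf(\lambda,d(m+b),0)-G(0)\Big|\le\Big(\frac{22}K\Big)^m+\Big(\frac e{K-1}\Big)^m\le\Big(\frac{26}K\Big)^m .$$

After the sum over $a$, this contributes at most $(286/K)^m\le\kappa^{-m}$.

**Step 3: Markovian noise and circuit faults.** By property 1, the environment is decoupled at $z=0$ and can be traced out. Thus $G(0)=F(\lambda)$, where $F(\lambda)$ is the expectation for the ideal circuit with factors $e^{\lambda T_w\bar{\mathcal D}_w}$ and circuit faults $\mathcal N_\ell(\lambda)$ inserted. In particular, $F(0)=f_{\rm ideal}$.

By Lemma 2, the sum over $a$ has error at most $\kappa^{-m}$. Adding the three contributions proves the bias bound.

**Cost.** We have $r_{\max}<2dm\le2m+600\kappa/R$, which gives (3). Each shot returns a number in $[-\Gamma,\Gamma]$, and $\Gamma\le11^{2m+M}$. By the Azuma–Hoeffding inequality, $\lceil8\Gamma^2\varepsilon^{-2}\ln(2/\eta)\rceil$ shots make the statistical error at most $\varepsilon/2$ with probability at least $1-\eta$. Substituting $m$ and $M$ gives (4). $\square$

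The bias bound is uniform over the noise. The theorem therefore still holds if the bath state and the generators change between shots, provided that each shot's setting is drawn independently of them.

### 5.2 Limits of a fixed sequence

We take the two $X$ pulses of [1] at the symmetric positions $T/4$ and $3T/4$. Both parts of the next theorem use only noise that Theorem 1 removes.

**Theorem 2.**

*(a) There is a stationary classical field satisfying (A1), with $\beta=\pi/T$, for which every folding of the two-pulse $R_{ZZ}$ gadget has the same incorrect expectation value. Any extrapolation rule that reproduces constant data then returns the DD-only value.*

*(b) Consider a protocol that estimates $\mathrm{Tr}(X\rho)$ for an unknown qubit state $\rho$. In every run it receives a fresh copy at time $0$, may apply a single-qubit unitary at that instant, and then leaves the qubit idle until a fixed time $t_0>0$. Later operations, adaptive choices between runs, and post-processing are unrestricted.*

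*Suppose the protocol reaches error $\varepsilon$ with probability at least $2/3$ for all $\rho$ and all noise satisfying (A1) with given $J,\beta$. Then, as $\varepsilon\to0$, it needs at least*

$$\varepsilon^{-(1/2-o(1))\,e^{\beta t_0}}$$

*runs.*

*Proof of (a).* Apply $R_{ZZ}(\alpha)=e^{-i\alpha Z_1Z_2/2}$ to $|+\rangle|0\rangle$, with $\cos\alpha\ne0$, and measure $X_1$. Let the noise Hamiltonian be $\frac J2\sin(\pi t/T+\chi)Z_1$, with $\chi$ uniform on $[0,2\pi)$.

The pulses give the field the signs $+,-,+$ over durations $T/4,T/2,T/4$. Integrating, window $k=0,1,\dots$ rotates qubit 1 about $Z$ by

$$(-1)^k\vartheta\cos\chi,\qquad \vartheta=(2-2\sqrt2)JT/\pi .$$

These rotations commute with the gadget and its inverse. A folded gadget has an odd number of windows, so the total angle is always $\vartheta\cos\chi$. Every fold therefore gives

$$\langle X_1\rangle=\cos\alpha\cdot\mathbb E\cos(\vartheta\cos\chi)\ne\cos\alpha .$$

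*Proof of (b).* In each run, let the noise Hamiltonian be $\frac12b(t)P$. Here $P$ is uniform on $\{\pm X,\pm Y,\pm Z\}$, and

$$b(t)=J\exp(-\ell e^{\beta t}),\qquad \ell\ge\max\{1,1/(\beta t_0)\}.$$

On the strip $|\mathrm{Im}\,t|\le1/\beta$ we have $|b|\le J$. Cauchy's estimate then gives (A1).

Up to time $t_0$, the averaged noise is a depolarizing channel with contraction factor $(1+2\cos\vartheta)/3$, where $\vartheta=\int_0^{t_0}b\,dt$. This channel commutes with the initial unitary. Since $\ell e^{\beta t}\le\ell+2$ for $0\le t\le1/(\beta\ell)$,

$$\frac{Je^{-\ell-2}}{\beta\ell}\le\vartheta\le\frac{Je^{-\ell}}{\beta\ell}.$$

All noise after $t_0$ changes a run by at most

$$\zeta=\int_{t_0}^\infty b\,dt\le\frac J\beta\exp(-\ell e^{\beta t_0})$$

in diamond norm.

Compare two situations. In the first, the input is $|+\rangle$ and this noise is present. In the second, the input is the depolarized $|+\rangle$ and there is no noise. The outcome distributions of a run differ by at most $\zeta/2$ in total variation, while the correct answers differ by $\frac23(1-\cos\vartheta)$.

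Fix $0<\delta<\frac12$ and take $\ell=(\frac12-\delta)\ln(1/\varepsilon)$. For small $\varepsilon$ the answers differ by more than $2\varepsilon$, so the protocol must distinguish the two situations. Total variation is subadditive over adaptive runs, so this takes at least

$$\frac{2}{3\zeta}\ge\frac{2\beta}{3J}\,\varepsilon^{-(1/2-\delta)e^{\beta t_0}}$$

runs. Since $\delta$ is arbitrary, the claim follows. $\square$

With $t_0=T/4$, part (b) covers every stretching or folding of the two-pulse sequence, with any fitting rule. It does not cover protocols that use separate calibration runs. It also shows that repeating a fixed cycle requires $r=\Omega(\beta T)$ if the precision exponent is to stay bounded. Thus the linear dependence on $\beta T$ in (3) is necessary for such protocols.

### 5.3 Ground state estimation

In both applications, we hold $T$, $\beta$, $\kappa$ and the noise strength per qubit fixed when counting cycles. Then $g=O(n)$ and $\Lambda=O(nD)$. Let $E_{\rm ideal}$ be the energy produced by the noise-free circuit, and let $\Delta E_{\rm base}>0$ be the unmitigated error.

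**Corollary 1.** *Under the assumptions of Theorem 1, the energy of the dynamic ansatz state can be estimated to within $\varepsilon n(1+|h|)$ for either model. This takes $O(\log(1/\varepsilon)+n^2)$ cycles per window and the number of shots in (4). With probability at least $1-\eta$, the improvement defined in [1] satisfies*

$$1-\frac{|\hat E-E_{\rm ideal}|}{\Delta E_{\rm base}}\ \ge\ 1-\frac{\varepsilon n(1+|h|)}{\Delta E_{\rm base}} .$$

*Proof.* Each Hamiltonian splits into at most three groups, each measured in one product basis and of norm at most $n(1+|h|)$. Apply Theorem 1 to each normalized group, with $\varepsilon/3$, $\eta/3$ and $D=O(1)$. $\square$

### 5.4 Time evolution

**Corollary 2.** *Under the assumptions of Theorem 1, the same accuracy holds after $N$ Trotter steps, with $O(\log(1/\varepsilon)+Nn^2)$ cycles per window.*

*Suppose in addition that the cycle consists of ideal single-qubit pulses, and that each $\mathcal D_w$ is a sum of one term per qubit, each of norm at most $\gamma_1$. Suppose also that each circuit fault is confined to one gadget or qubit, with $O(1)$ faults per gadget or qubit in each layer. Then*

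$$O\!\Big(\varepsilon^{-2-O(1/\log\kappa)}\,e^{O(\kappa N^2(\gamma_1T+q))}\log(2/\eta)\Big)$$

*shots suffice, independently of $n$, $J$ and $\beta$.*

*Proof.* The first claim follows as in Corollary 1, with $D=O(N)$.

For the second, note that $\Lambda$ is used only in Step 3, after the bath has been removed. Consider $F(\lambda)$ for one Pauli term of the Hamiltonian. Every factor acts on one qubit or one gadget and preserves the trace, also for complex $\lambda$. Factors outside the backward light cone of the term therefore drop out.

The cone contains $O(N)$ qubits in each of $O(N)$ layers. So Lemma 2 applies with $\Lambda'=O(N^2(\gamma_1T+q))$, and we may choose $m$ using $\Lambda'$ in place of $\Lambda$. Each normalized group is a combination of Pauli terms whose absolute coefficients sum to at most one, so it obeys the same bias bound. $\square$

The target here is the noise-free Trotter circuit. Its algorithmic Trotter error is unchanged.

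## 6 Conclusion

Extrapolating in the number of DD cycles makes the combination of DD and ZNE provably convergent for dynamic circuits coupled to a bath with memory. A fixed sequence can leave an error that no amount of folding removes. Our protocol reaches any precision with logarithmically many cycles and polynomially many shots.

The guarantee has limits. The constants are worst-case and far too large to serve as hardware settings. The prescribed pulse rate grows with the system size and with $\log(1/\varepsilon)$, so it will eventually exceed what a given device supports. Gates and faulty pulses are treated as instantaneous. Reset errors and non-repeatable gate errors are not removed, and baths that violate (A1) are not covered. Whether low orders of (2) beat the percentages measured in [1] remains an experimental question.
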